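# Decomposition of Bilateral Trade Flows with a Fixed Number of Periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional panel model in which flows between $M$ exporters and $N$ importers depend on regressors and on global, exporter and importer shocks with pair-specific loadings. Existing methods for recovering the shocks let the number of periods $T$ diverge and rely on nearly orthogonal layers. We show that neither is needed. With $T$ fixed and correlated layers, a polynomial-time procedure selects the number of global shocks and the number of shocks of every country simultaneously. It gives asymptotically normal estimators of the country shocks at the rates $\sqrt N$ and $\sqrt M$, and of the global shocks and slopes at the rate $\sqrt{MN}$. For white noise errors with pair-specific variances, $T$ need only exceed the number of shocks acting on a pair, and this threshold is sharp. Heteroskedasticity over time and pair-specific serial correlation are covered for a larger fixed $T$. If the shocks may be arbitrarily weak, the minimax rate for the slopes is exactly $(MN)^{1/4}$.

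*Keywords*: Three-Dimensional Panel Data, Short Panels, Multi-Level Factors, Gravity Equation

*JEL classification*: C23, C38, F14

## 1 Introduction

A trade flow responds to shocks that reach the whole world, shocks to its exporter, and shocks to its importer. The last two include the multilateral resistances of Anderson and van Wincoop (2003). Since pairs of countries differ in their exposure, it is natural to model the three layers as factors with pair-specific loadings. The basic question is when the data can tell the layers apart.

Mao, Peng, Silvapulle, Silvapulle and Yang (2021) answer it by sequential principal component analysis (PCA) when $M$, $N$ and $T$ all diverge. They build on work on multi-level factors by Breitung and Eickmeier (2016), Choi et al. (2018) and Andreou et al. (2019). Their limit distributions require asymptotically orthogonal layers and, for the country shocks, $M/T\to0$ and $N/T\to0$. Jin, Lu and Su (2023) develop the pure factor model further. Kapetanios, Serlenga and Shin (2021), Feng et al. (2024) and Jin, Lu and Su (2025) add regressors. To our knowledge, all of this theory lets $T\to\infty$.

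In practice, trade and migration panels often cover more than a hundred countries and far fewer periods. Fixed-$T$ theory exists for gravity models with additive fixed effects (Weidner and Zylkin, 2021). It also exists for a single layer of factors (Anderson and Rubin, 1956; Ahn, Lee and Schmidt, 2013; Fortin, Gagliardini and Scaillet, 2023; Hayakawa and Yamagata, 2026). The single-layer theory uses many units that share one factor space. In the three-dimensional model every pair has its own factor space, and we observe one noisy vector from it.

This paper keeps $T$ fixed and makes three contributions.

1. We recover all $M+N+1$ numbers of factors and all factor spaces without orthogonality conditions (Theorem 2.1). With $r$ factors per pair and white noise errors, $T=r+1$ periods suffice and $T=r$ do not (Propositions 3.1 and 3.2).
2. We obtain feasible normal inference at the parametric rates for the country factors, the global factors and the slopes (Theorem 2.2).
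3. We determine what is lost when factors may be weak: the best attainable rate for the slopes falls from $\sqrt{MN}$ to $(MN)^{1/4}$ (Theorem 4.1).

A fixed $T$ has a price. We assume random loadings with arbitrary pair-specific distributions, independence across unordered country pairs, and error covariances in a known linear family. The large-$T$ results allow more general dependence, so they are not special cases of ours.

Several of our tools are borrowed. Grouping units to approximate continuous heterogeneity follows Bonhomme, Lamadon and Manresa (2022). Clustering a Gram matrix comes from work on weak regularity and graphons (Frieze and Kannan, 1999; Lovász and Szegedy, 2007; Zhang, Levina and Zhu, 2017). We use the projection of Chamberlain (1982) and minimum trace factor analysis (Shapiro, 1982; Saunderson et al., 2012). The bias expansion is of the type in Fernández-Val and Weidner (2016), and the jackknife adapts Dhaene and Jochmans (2015) and Hughes (2022).

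Section 2 gives the model, the estimator and its asymptotic theory. Section 3 examines the assumptions, Section 4 treats weak factors, and Section 5 concludes. The proofs are in the appendices.

We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_2$ for the spectral norm, and $\operatorname{dist}$ for Frobenius distance. For a subspace or matrix $W$, $P_W$ projects onto its span and $Q_W=I-P_W$. The order on symmetric matrices is $\succeq$. We put $n=\min(M,N)$, and all limits are as $n\to\infty$ with $\max(M,N)/n$ bounded and $T$ fixed. The positive constants $c,C$ may change between lines and never depend on $i,j,n$.

## 2 Model & Methodology

### 2.1 The Setup

For exporter $i\le M$, importer $j\le N$ and period $t\le T$, let

$$y_{ijt}=x_{ijt}'\beta+\gamma_{ij}'g_t+\lambda_{E,ij}'f_{E,it}+\lambda_{I,ij}'f_{I,jt}+u_{ijt}.\tag{2.1}$$

There are $p\ge0$ regressors, and $p=0$ gives the model of Mao et al. (2021). The factors have unknown dimensions $r_g$, $r_{E,i}$ and $r_{I,j}$, any of which may be zero. We condition on the factors and treat them as nonrandom. Stacking over time gives

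$$y_{ij}=X_{ij}\beta+B_{ij}\ell_{ij}+u_{ij},\qquad B_{ij}=(G,F_{E,i},F_{I,j}),\tag{2.2}$$

where $\ell_{ij}$ collects the $r_{ij}=r_g+r_{E,i}+r_{I,j}$ loadings.

**Remark 2.1.** Adding a global factor to a country factor only changes the loadings. The objects to be recovered are therefore $\beta$ and the spaces

$$\mathcal G=\operatorname{span}(G),\qquad \mathcal E_i=\operatorname{span}(G,F_{E,i}),\qquad \mathcal I_j=\operatorname{span}(G,F_{I,j}).$$

We normalize $(G,F_{E,i})$ and $(G,F_{I,j})$ to have orthonormal columns. This is a choice of basis, and it places no restriction on $F_{E,i}'F_{I,j}$ or $F_{E,i}'F_{E,m}$. An individual loading cannot be estimated consistently from $T$ observations.

Put $\mathcal W_{ij}=\mathcal E_i+\mathcal I_j$ and $Q_{ij}=Q_{\mathcal W_{ij}}$. Three observations guide the method.

1. PCA fails. The second moment matrix of exporter $i$'s flows contains the importer shocks averaged over $j$. This is an unknown matrix of the same order as the exporter's own signal.
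2. Importers with similar $\mathcal I_j$ give exporter $i$ approximate replicates, from which $\mathcal W_{ij}$ can be learned.
3. What the spaces $\mathcal W_{ij}$ share across $j$ is $\mathcal E_i$, and what they share across all pairs is $\mathcal G$.

### 2.2 The Estimation Approach

The user specifies a bound $k_{\max}<T$ on the $r_{ij}$, and a linear space $\mathcal L\ni I_T$ of symmetric matrices that contains the error covariances. Examples are the multiples of $I_T$, and the diagonal, banded or Toeplitz matrices. Let $\mathcal F$ be the cone of positive semidefinite $T\times T$ matrices of rank at most $k_{\max}$. Set $K=\lceil\sqrt n\rceil$ and $\omega=1/\ln\ln n$.

Let $x_{ij}=\operatorname{vec}(X_{ij})$, $z_{ij}=(y_{ij}',x_{ij}')'$ and $S_{ij}=z_{ij}z_{ij}'$. For a symmetric matrix $S$ of this size, define

$$\Pi(S)=(\Pi_1(S),\dots,\Pi_p(S))=S_{yx}S_{xx}^{+},\qquad \Sigma(S)=S_{yy}-S_{yx}S_{xx}^{+}S_{xy},$$

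where $+$ denotes the pseudoinverse and each $\Pi_l$ is $T\times T$.

**Step 1. Count and separate the factors.** Carry out Steps 1.1–1.3 for each exporter $i$, and symmetrically for each importer.

**Step 1.1.** Form the $N\times N$ matrix $\Gamma_i$ with entries $(MN)^{-1}\sum_m(z_{mj}'z_{mk})^2$, after setting to zero all pairs that have $i$ as either index. Divide its columns into at most $K$ groups by $K$-means. Any partition computed from $\Gamma_i$ whose criterion is within a fixed factor of the minimum will do; one can be found in polynomial time (Kanungo et al., 2004). Let $\bar S_{ij}$ be the average of $S_{ik}$ over the importers $k$ in the group of $j$.

**Step 1.2.** Compute

$$\hat A_{ij}\in\arg\min\{\operatorname{tr}A:\ A\in\mathcal F,\ \operatorname{dist}(\Sigma(\bar S_{ij})-A,\mathcal L)\le\omega^3\},\tag{2.3}$$

with $\hat A_{ij}=0$ if the set is empty. Let $\hat Q_{ij}$ project onto the eigenvectors of $\hat A_{ij}$ with eigenvalues at most $\omega^2$.

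**Step 1.3.** Let $\check{\mathcal E}_i$ be spanned by the eigenvectors of $\bar Q_{E,i}=N^{-1}\sum_j\hat Q_{ij}$ with eigenvalues at most $\omega$.

**Step 1.4.** Obtain $\check{\mathcal G}$ from $M^{-1}\sum_i\bar Q_{E,i}$ by the same rule. Put

$$\hat r_g=\dim\check{\mathcal G},\qquad \hat r_{E,i}=\dim\check{\mathcal E}_i-\hat r_g,\qquad \hat r_{I,j}=\dim\check{\mathcal I}_j-\hat r_g.$$

Let $\check\beta_l$ be the median over pairs of $\operatorname{tr}(\hat Q_{ij}\Pi_l(\bar S_{ij}))/\operatorname{tr}\hat Q_{ij}$. Let $\check G$ be an orthonormal basis of $\check{\mathcal G}$. Let $\check F_{E,i}$ contain the leading $\hat r_{E,i}$ eigenvectors of $Q_{\check{\mathcal G}}P_{\check{\mathcal E}_i}Q_{\check{\mathcal G}}$, and define $\check F_{I,j}$ likewise.

**Step 2. Refine the estimates.** For a matrix $B$ of full column rank, let $\mathcal T_B$ map $L\in\mathcal L$ to the orthogonal projection of $Q_BLQ_B$ onto $\mathcal L$. Fix any $\tau>0$ and define

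$$\delta(B)=\det(B'B)\det\mathcal T_B,\qquad w(B)=e^{-\tau/\delta(B)},\qquad \Lambda_B(S)=\arg\min_{L\in\mathcal L}\|Q_B(S-L)Q_B\|.$$

Put $\delta(B)=0$ if $B$ is rank deficient. Any term containing $w(B)$ is defined to be zero when $\delta(B)=0$.

Take a candidate slope $b$ and candidate factors normalized as in Remark 2.1. For the pair $(i,j)$, write $B=(G,F_{E,i},F_{I,j})$ and $e=y_{ij}-X_{ij}b$, and let

$$(\Psi^g_{ij},\Psi^E_{ij},\Psi^I_{ij})=w(B)\,Q_B\{ee'-\Lambda_B(ee')\}B(B'B)^{-1},$$

with the columns partitioned as in $B$. The estimating equations are

$$\sum_{i,j}w(B)X_{ij}'Q_Be=0,\quad \sum_{i,j}\Psi^g_{ij}=0,\quad \sum_j\Psi^E_{ij}=0\ \ \forall i,\quad \sum_i\Psi^I_{ij}=0\ \ \forall j.\tag{2.4}$$

They are weighted least squares equations with the error covariance removed. Whether they hold depends only on $b$ and the factor spaces.

We solve them in local coordinates around a centre $(b,G,F_{E,i},F_{I,j})$. Choose orthonormal complements $G^\perp$ of $G$, $F_{E,i}^\perp$ of $(G,F_{E,i})$, and $F_{I,j}^\perp$ of $(G,F_{I,j})$. With $\operatorname{on}(Z)=Z(Z'Z)^{-1/2}$, put

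$$b(a)=b+a_\beta,\quad G(a)=\operatorname{on}(G+G^\perp a_g),\quad F_{E,i}(a)=\operatorname{on}\{Q_{G(a)}(F_{E,i}+F_{E,i}^\perp a_{E,i})\},\tag{2.5}$$

and similarly for the importers. Matrix blocks of $a$ are vectorized when needed.

Premultiply the last three sets of equations in (2.4) by the transposed complements. For small $a$ this loses nothing: for example, $\sum_j\Psi^E_{ij}$ is already orthogonal to $(G(a),F_{E,i}(a))$. The result is a square system $\sum_{i,j}\psi_{ij}(a)=0$. The term $\psi_{ij}$ depends only on $a_0=(a_\beta,a_g)$, $a_{E,i}$ and $a_{I,j}$. Its corresponding blocks are denoted $\psi^0_{ij},\psi^E_{ij},\psi^I_{ij}$, and its other blocks are zero.

**Step 2.1.** Centre the coordinates at the estimates of Step 1 and run Newton's method from $a=0$. Denote the limit by $\hat\beta,\hat{\mathcal G},\hat{\mathcal E}_i,\hat{\mathcal I}_j$. Let $\hat\theta$ be the resulting estimate of $\theta=(\beta',\operatorname{vec}(P_{\mathcal G})')'$.

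**Step 2.2.** Call $\{(i,j),(j,i)\}$ a *dyad*. Assign the dyads to two halves by independent fair coins. Repeat Step 2.1 on each half, from the same starting point, to get $\hat\theta^{(1)}$ and $\hat\theta^{(2)}$. Put

$$\tilde\theta=2\hat\theta-\tfrac12(\hat\theta^{(1)}+\hat\theta^{(2)}).$$

**Remark 2.2.** The size of problem (2.3) does not depend on $n$. If $k_{\max}=T-1$, the rank constraint is redundant and (2.3) is a semidefinite program. The slow decay of $\omega$ protects against arbitrary heterogeneity across pairs. It is an asymptotic choice, and we do not study finite-sample tuning.

### 2.3 Consistency

Let $v_{ij}=(\ell_{ij}',x_{ij}')'$.

**Assumption 1.**

1. The vectors $(v_{ij},u_{ij})$ are independent across dyads and have uniformly bounded eighth moments. Also $\|\beta\|\le C$.
2. $\mathbb E[u_{ij}v_{ij}']=0$ and $\Omega_{ij}=\mathbb E[u_{ij}u_{ij}']\in\mathcal L$ for all pairs.
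3. $\mathbb E[v_{ij}v_{ij}']\succeq cI$ for $i\ne j$.

The loadings may have nonzero means and may be correlated with one another and with the regressors. Distributions may vary arbitrarily across pairs. Part 3 says that the factors are strong and the regressors have variation of their own. Absent domestic flows are entered as zeros. So are pairs missing independently with probabilities bounded away from one, since this preserves the assumption.

To measure how well factors in a subspace $\mathcal W$ can be distinguished from errors, define

$$\nu(\mathcal W)=\min_{L\in\mathcal L,\ \|L\|=1}\big\{\operatorname{dist}(Q_{\mathcal W}LQ_{\mathcal W},\mathcal F)+\max(\operatorname{tr}L,0)\big\},\qquad \nu_{ij}=\nu(\mathcal W_{ij}).$$

**Assumption 2.** $r_{ij}\le k_{\max}<T$ for all pairs. Moreover, $N^{-1}\sum_j\nu_{ij}^{-2}\le C$ for all $i$, and $M^{-1}\sum_i\nu_{ij}^{-2}\le C$ for all $j$.

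**Assumption 3.** With $d_{ij}=\det(B_{ij}'B_{ij})$, for all $i$ and $j$ respectively,

$$\frac1N\sum_jd_{ij}Q_{ij}\succeq cQ_{\mathcal E_i},\qquad \frac1M\sum_id_{ij}Q_{ij}\succeq cQ_{\mathcal I_j}.$$

The condition on $\nu_{ij}$ is automatic when $\Omega_{ij}=\sigma_{ij}^2I_T$ and $\mathcal L$ consists of the multiples of $I_T$. Assumption 3 says that the flows of a country share no direction other than the global factors and its own. It permits strongly correlated country factors, and even pairs whose exporter and importer factors coincide. Section 3 discusses both assumptions.

**Theorem 2.1.** *Under Assumptions 1–3, with $T$ fixed:*

1. $\Pr(\hat r_g=r_g,\ \hat r_{E,i}=r_{E,i}\ \forall i,\ \hat r_{I,j}=r_{I,j}\ \forall j)\to1$;
2. $\|\check\beta-\beta\|+\|P_{\check{\mathcal G}}-P_{\mathcal G}\|+\max_i\|P_{\check{\mathcal E}_i}-P_{\mathcal E_i}\|+\max_j\|P_{\check{\mathcal I}_j}-P_{\mathcal I_j}\|=O_P(\omega)$.

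The rate in part 2 is slow, but Step 2 needs only a uniformly consistent starting point.

### 2.4 Asymptotic Distribution

No further assumption is required. Centre the coordinates (2.5) at the true values. Let $\mathbf H=-\sum_{i,j}\mathbb E\,\partial\psi_{ij}(0)$, with diagonal blocks $\mathbf H_{E,i}$ and $\mathbf H_{I,j}$. Let $\nabla_0=\partial\theta/\partial a'$ and $\nabla_{E,i}=\partial\operatorname{vec}(P_{\mathcal E_i})/\partial a_{E,i}'$, both at $a=0$. Define

$$V_0=MN\,\nabla_0\mathbf H^{-1}\operatorname{Var}\Big(\sum_{i,j}\psi_{ij}(0)\Big)\mathbf H^{-1\prime}\nabla_0',$$

$$V_{E,i}=N\,\nabla_{E,i}\mathbf H_{E,i}^{-1}\operatorname{Var}\Big(\sum_j\psi^E_{ij}(0)\Big)\mathbf H_{E,i}^{-1\prime}\nabla_{E,i}',$$

and define $V_{I,j}$ symmetrically. The *sandwich estimators* of these matrices use coordinates centred at the estimates of Step 2.1. They replace $\mathbf H$ by its sample version, and each variance by the sum of outer products of dyad totals.

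Since the pairs are heterogeneous, the variances need not converge. We write $Z_n\approx\mathcal N(0,V_n)$ if the bounded Lipschitz distance between the two laws tends to zero.

**Theorem 2.2.** *Under Assumptions 1–3, with $T$ fixed, the Newton iterations converge quadratically with probability tending to one. The matrices $V_0,V_{E,i},V_{I,j}$ are uniformly bounded, and:*

1. $\sqrt{MN}(\tilde\theta-\theta)\approx\mathcal N(0,V_0)$;
2. $\sqrt N\operatorname{vec}(P_{\hat{\mathcal E}_i}-P_{\mathcal E_i})\approx\mathcal N(0,V_{E,i})$ *for each $i$;*
3. $\sqrt M\operatorname{vec}(P_{\hat{\mathcal I}_j}-P_{\mathcal I_j})\approx\mathcal N(0,V_{I,j})$ *for each $j$;*
4. *each sandwich estimator differs from its target by $o_P(1)$.*

These are the rates that would be available if the loadings were observed. In part 2, the limit is the same as if exporter $i$'s equation were solved with $\beta$, $G$ and all importer factors known. The uncorrected $\hat\theta$ has a bias of order $1/M+1/N$, comparable to its standard error, and Step 2.2 removes it.

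## 3 Examples and Necessity

We first give primitive conditions for Assumptions 2 and 3. The function $\nu$ is continuous. Hence the condition on $\nu_{ij}$ holds whenever the $\mathcal W_{ij}$ stay in a compact set on which $\nu>0$.

**Proposition 3.1.** *Let $\dim\mathcal W\le k_{\max}<T$.*

1. *(White noise.) If $\mathcal L$ consists of the multiples of $I_T$, then $\nu(\mathcal W)\ge T^{-1/2}$.*
2. *(Heteroskedasticity in $i$, $j$ and $t$.) If $\mathcal L$ consists of the diagonal matrices, then $\nu(\mathcal W)>0$ whenever all diagonal entries of $P_{\mathcal W}$ are below $1/2$.*
3. *(Serial correlation.) Suppose that $\mathcal L$ consists of the symmetric Toeplitz matrices and $T\ge7k_{\max}$, or of the symmetric matrices vanishing beyond lag $m$ and $T\ge(6m+4)k_{\max}$. Then $\nu>0$ on an open set of subspaces of full measure.*
4. *(Generic factors.) Suppose that $r_{E,i}=r_E$, $r_{I,j}=r_I$ and $r_g+r_E+r_I<T$. Let the spans of the $F_{E,i}$ be i.i.d. with a density on the $r_E$-dimensional subspaces of $\mathcal G^\perp$, and likewise for the $F_{I,j}$. Then, almost surely, Assumption 3 holds for all large $n$.*

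The threshold $1/2$ in part 2 is that of Saunderson et al. (2012). The Toeplitz case gives each pair its own unrestricted stationary autocovariances. The constants in part 3 are not claimed to be sharp.

**Proposition 3.2.** *Let all $B_{ij}$ have full column rank.*

1. *If $r_{ij}=T$ for all pairs, then neither $\beta$ nor the numbers of factors in the three layers are identified.*
2. *If $r_{E,i}\ge1$ and $\bigcap_j\mathcal W_{ij}\ne\mathcal E_i$, then $\mathcal E_i$ is not identified. The same holds for importers.*

Under full rank and for given $M$ and $N$, Assumption 3 holds for some $c>0$ exactly when $\bigcap_j\mathcal W_{ij}=\mathcal E_i$ and $\bigcap_i\mathcal W_{ij}=\mathcal I_j$ throughout. It is therefore a uniform version of the condition in part 2. With one generic factor in each layer and white noise errors, four periods suffice for Theorems 2.1 and 2.2, while three do not identify the model.

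## 4 Weak Factors

Armstrong, Weidner and Zeleneev (2022) show that weak factors can distort inference on slopes in two-dimensional panels. We now find their exact cost in (2.1).

Let $p\ge1$. Let $\mathcal P$ be the class of models (2.1) in which $r_{ij}\le k_{\max}$, the vectors $(x_{ij},u_{ij})$ satisfy Assumption 1.1, $\mathbb E[u_{ij}x_{ij}']=0$, and $\mathbb E[x_{ij}x_{ij}']\succeq cI$ for $i\ne j$. The constants are fixed and admit standard normal variables. The loadings and the form of $\Omega_{ij}$ are unrestricted.

Let $\mathcal C$ be the set of arrays of subspaces $\mathcal U_{ij}=\mathcal A_i+\mathcal B_j$ of dimension at most $k_{\max}$. Choose $(\hat b,\hat{\mathcal U})\in\mathbb R^p\times\mathcal C$ to minimize, to within $1/n$,

$$\sup_{\mathcal V\in\mathcal C}\Big\|\frac1{MN}\sum_{i,j}X_{ij}'Q_{\mathcal U_{ij}+\mathcal V_{ij}}(y_{ij}-X_{ij}b)\Big\|.\tag{4.1}$$

We make no claim about the cost of computing this estimator.

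**Theorem 4.1.** *Let $T$ be fixed.*

1. *If $T>2k_{\max}$, then $\hat b-\beta=O_P((MN)^{-1/4})$ uniformly over $\mathcal P$.*
2. *If $k_{\max}\ge2$, there is $\epsilon>0$ such that every estimator $\bar b$ satisfies*
$$\sup_{\mathcal P}\Pr\big(\|\bar b-\beta\|\ge\epsilon(MN)^{-1/4}\big)\ge1/4.$$
*This holds even with independent standard normal regressors and errors, no global factor, and one factor per exporter and per importer.*
3. *If $T\le2k_{\max}$, then $\beta$ is not identified in $\mathcal P$.*

Some condition on factor strength is thus indispensable for Theorem 2.2.1. The loss comes from the country layers. If only global factors are allowed, the proof of part 1 gives the rate $\sqrt{MN}$ at every strength.

## 5 Conclusion

Global and country-specific shocks to bilateral flows can be counted and separated from a fixed number of periods. Variation across trading partners takes the place of a long time series, and it also removes the need for orthogonal layers. With strong factors, the shocks and the gravity slopes admit normal inference at parametric rates. With arbitrarily weak factors, the best rate for the slopes is the square root of the parametric rate. Dependence across dyads, dynamic regressors and the finite-sample performance of the procedure remain to be studied.

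## Appendix A

### A.1 Outline of the Proofs

The matrix $\mathbb ES_{ij}$ cannot be estimated, because it varies arbitrarily across pairs. However, it lies in a convex set $\mathcal K_{ij}$ every point of which determines $\mathcal W_{ij}$ and $\beta$ (Lemmas A.2 and A.3). Lemma A.4 shows that the group averages approach these sets, and this yields Theorem 2.1. Lemmas A.5 and A.6 show that the Jacobian of (2.4) has a bounded inverse despite its growing dimension. A second-order expansion then yields Theorem 2.2.

### A.2 Preliminary Lemmas

Assumptions 1–3 hold throughout, and $n$ is large. A *row* consists of the pairs with a given exporter, and a *column* of those with a given importer. The pairs within a row or a column are independent. Chebyshev's inequality and a union bound give

$$\kappa:=1+\max_i\frac1N\sum_j\|S_{ij}\|^2+\max_j\frac1M\sum_i\|S_{ij}\|^2=O_P(1).\tag{A.1}$$

**Lemma A.1.** *Let $w_{ij}=w(B_{ij})\mathbb I(i\ne j)$. Then*

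$$\frac1N\sum_jw_{ij}Q_{ij}\succeq cQ_{\mathcal E_i},\qquad \frac1M\sum_iw_{ij}Q_{ij}\succeq cQ_{\mathcal I_j},\qquad \frac1{MN}\sum_{i,j}w_{ij}Q_{ij}\succeq cQ_{\mathcal G}.$$

*Since $w_{ij}\le1$, these bounds also hold without weights.*

**Lemma A.2.** *If $A,\tilde A\in\mathcal F$, $Q_{\mathcal W}A=0$ and $\operatorname{tr}\tilde A\le\operatorname{tr}A$, then $\nu(\mathcal W)\|\tilde A-A\|\le C\operatorname{dist}(\tilde A-A,\mathcal L)$.*

Choose $c_0,C_0$ with $c_0I\preceq\mathbb E[v_{ij}v_{ij}']\preceq C_0I$ and $\Omega_{ij}\preceq C_0I$ for $i\ne j$. Let $\mathcal K_{ij}$ be the set of matrices

$$J_{ij}\Theta J_{ij}'+\operatorname{diag}(\Omega,0),\qquad J_{ij}=\begin{pmatrix}B_{ij}&\beta'\otimes I_T\\0&I\end{pmatrix},$$

where $c_0I\preceq\Theta\preceq C_0I$, $\Omega\in\mathcal L$ and $0\preceq\Omega\preceq C_0I$. These sets are convex, compact and uniformly bounded, and $\mathbb ES_{ij}\in\mathcal K_{ij}$ for $i\ne j$.

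**Lemma A.3.**

1. *Every point of $\mathcal K_{mk}$ is within $C(\|P_{\mathcal E_m}-P_{\mathcal E_i}\|+\|P_{\mathcal I_k}-P_{\mathcal I_j}\|)$ of $\mathcal K_{ij}$.*
2. *If $S\in\mathcal K_{ij}$, then $\Pi(S)=\beta'\otimes I_T+B_{ij}\Phi$ and $\Sigma(S)=A+\Omega$, where $\|\Phi\|\le C$, $\Omega\in\mathcal L$ and $c_0B_{ij}B_{ij}'\preceq A\preceq C_0B_{ij}B_{ij}'$. Both maps are Lipschitz on a fixed neighbourhood of $\bigcup_{i,j}\mathcal K_{ij}$.*
3. *For any $S_m\in\mathcal K_{mj}$ and $\tilde S_m\in\mathcal K_{mk}$, $m\le M$,*
$$\|P_{\mathcal I_j}-P_{\mathcal I_k}\|^4\le\frac CM\sum_m\|S_m-\tilde S_m\|^2.$$

**Lemma A.4.** *With $\varepsilon=(\ln n)^{-1/(4T^2+8)}$,*

$$\max_i\frac1N\sum_j\operatorname{dist}^2(\bar S_{ij},\mathcal K_{ij})=O_P(\varepsilon).$$

For Step 2, write $a_{ij}=(a_0,a_{E,i},a_{I,j})$ and drop the zero blocks of $\psi_{ij}$. Let $\langle h,a\rangle=(MN)^{-1}\sum_{i,j}h_{ij}'a_{ij}$, so that

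$$|a|_2^2:=\langle a,a\rangle=\|a_0\|^2+\frac1M\sum_i\|a_{E,i}\|^2+\frac1N\sum_j\|a_{I,j}\|^2.$$

Let $|a|_\infty$ be the largest norm of a block of $a$.

For an array of vectors $\phi_{ij}=(\phi^0_{ij},\phi^E_{ij},\phi^I_{ij})$, let $\operatorname{Av}(\phi)$ be the vector with blocks $(MN)^{-1}\sum_{i,j}\phi^0_{ij}$, $N^{-1}\sum_j\phi^E_{ij}$ and $M^{-1}\sum_i\phi^I_{ij}$. Then $\langle h,\operatorname{Av}(\phi)\rangle=(MN)^{-1}\sum h_{ij}'\phi_{ij}$.

For an array of matrices $Z_{ij}$, define the operator $[Z]a=\operatorname{Av}(Z_{ij}a_{ij})$. Its diagonal blocks include $\bar Z_{E,i}=N^{-1}\sum_jZ^{EE}_{ij}$ and $\bar Z_{I,j}=M^{-1}\sum_iZ^{II}_{ij}$.

**Lemma A.5.**

1. *If all row and column averages of $\|Z_{ij}\|^2$ are at most $s^2$, then $[Z]$ has operator norm at most $Cs$ for both $|\cdot|_2$ and $|\cdot|_\infty$. Moreover, $\|([Z]a)_{E,i}-\bar Z_{E,i}a_{E,i}\|\le Cs|a|_2$, and likewise for importers.*
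2. *Let the $Z_{ij}$ be centred and independent across dyads, with bounded fourth moments. Then their row and column averages are uniformly $O_P(n^{-1/4})$, and so is the $|\cdot|_2$ operator norm of $[Z]$.*

**Lemma A.6.**

1. *For $|a|_\infty\le1$ and bounded $b$, $\psi_{ij}(a)$ and its derivatives up to order three, in $a$ and in the centre, are bounded by $C\|S_{ij}\|$.*
2. *At the true centre, $\mathbb E\psi_{ij}(0)=0$. The matrices $H_{ij}=-\mathbb E\,\partial\psi_{ij}(0)$ are symmetric, and $\langle a,[H]a\rangle\ge c|a|_2^2$.*
3. *Let $D_{ij}=\partial\psi_{ij}(0)+H_{ij}$. In both operator norms, $[H]^{-1}=O(1)$ and $[H-D]^{-1}=O_P(1)$.*

### A.3 Proofs

#### A.3.1 On Consistency

**Proof of Lemma A.1.** Given $L\in\mathcal L$, choose its sign so that $\operatorname{tr}L\le0$. Since $0\in\mathcal F$, we get $\|Q_{ij}LQ_{ij}\|\ge\nu_{ij}\|L\|$. Hence $\delta(B_{ij})\ge d_{ij}\nu_{ij}^{2\dim\mathcal L}$.

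We have $d_{ij}\le1$ and $Q_{ij}\preceq Q_{\mathcal E_i}$. By Markov's inequality, the pairs with $d_{ij}<\eta$, $\nu_{ij}<\eta$ or $j=i$ contribute at most $(\eta+C\eta^2+1/N)Q_{\mathcal E_i}$ to the first sum in Assumption 3. Fix $\eta$ small. On the remaining pairs $w_{ij}$ is bounded below. This proves the first bound, and the second is symmetric.

Let $\rho=\|F_{E,i}'F_{I,j}\|_2$. Since $d_{ij}\le1-\rho^2$,

$$Q_{\mathcal E_i}+Q_{\mathcal I_j}=2Q_{\mathcal G}-P_{F_{E,i}}-P_{F_{I,j}}\succeq(1-\rho)Q_{\mathcal G}\succeq\tfrac12d_{ij}Q_{\mathcal G}.$$

Assumption 3 and $Q_{\mathcal E_i}\ne0$ give $N^{-1}\sum_jd_{ij}\ge c$. Averaging the first two bounds now gives the third. ∎

**Proof of Lemma A.2.** Write $\tilde A-A=L+R$, with $L\in\mathcal L$ and $\|R\|=\operatorname{dist}(\tilde A-A,\mathcal L)$. Then $Q_{\mathcal W}LQ_{\mathcal W}$ is within $\|R\|$ of $Q_{\mathcal W}\tilde AQ_{\mathcal W}\in\mathcal F$, and $\operatorname{tr}L\le\sqrt T\|R\|$. Since $\mathcal F$ is a cone, $\nu(\mathcal W)\|L\|\le(1+\sqrt T)\|R\|$. The result follows because $\nu\le1+\sqrt T$. ∎

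**Proof of Lemma A.3.** (1). The set $\mathcal K_{ij}$ is unchanged when a block of $B_{ij}$ is multiplied on the right by an orthogonal matrix. If $r_{E,m}=r_{E,i}$, such a rotation achieves $\|F_{E,m}-F_{E,i}\|\le\|P_{\mathcal E_m}-P_{\mathcal E_i}\|$, and similarly for importers. Keeping $\Theta$ and $\Omega$ fixed then proves the claim. If the dimensions differ, the projections are at distance at least one, and boundedness suffices.

(2). Direct calculation gives $\Phi=\Theta_{\ell x}\Theta_{xx}^{-1}$ and $A=B_{ij}(\Theta_{\ell\ell}-\Theta_{\ell x}\Theta_{xx}^{-1}\Theta_{x\ell})B_{ij}'$. The Schur complement has eigenvalues in $[c_0,C_0]$. Both maps have bounded derivatives on the convex set $\{\|S\|\le C,\ S_{xx}\succeq c_0I/2\}$.

(3). Let $A_m$ and $\tilde A_m$ be given by part 2. One of them has the smaller trace, so Lemma A.2 gives

$$\|A_m-\tilde A_m\|\le C(\nu_{mj}^{-1}+\nu_{mk}^{-1})\|S_m-\tilde S_m\|.$$

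Since $\tilde A_m\succeq c_0P_{\mathcal I_k}$ and $Q_{mj}A_m=0$, we have $\operatorname{tr}(Q_{mj}P_{\mathcal I_k})\le C\|A_m-\tilde A_m\|$. Average over $m$, and apply Lemma A.1, Assumption 2 and Cauchy–Schwarz:

$$\operatorname{tr}(Q_{\mathcal I_j}P_{\mathcal I_k})\le C\Big(\frac1M\sum_m\|S_m-\tilde S_m\|^2\Big)^{1/2}.$$

The same holds with $j$ and $k$ exchanged, and the two traces sum to $\|P_{\mathcal I_j}-P_{\mathcal I_k}\|^2$. ∎

**Proof of Lemma A.4.** Put $\Xi_{ij}=\mathbb ES_{ij}$ for $i\ne j$, let $\Xi_{ii}$ be any point of $\mathcal K_{ii}$, and put $\Delta_{ij}=S_{ij}-\Xi_{ij}$. In a row or column, the $\Delta_{ij}$ are independent and all but at most one are centred. For any nonrandom subset $\mathsf g$ of a row or column, therefore,

$$\mathbb E\Big\|\sum_{\mathsf g}\Delta_{ij}\Big\|^4\le C|\mathsf g|^2.\tag{A.2}$$

Let $\mathbf S$ be the matrix whose $j$th column stacks $\operatorname{vec}(S_{mj})/\sqrt{MN}$ over $m$. Define $\boldsymbol\Xi$ and $\boldsymbol\Delta$ likewise. Let $\mathbf S_i$ be $\mathbf S$ with the pairs involving $i$ set to zero. Then $\Gamma_i=\mathbf S_i'\mathbf S_i$ and $\|\mathbf S-\mathbf S_i\|^2\le2\kappa/n$. Let $\mathsf C_i$ be the $N\times N$ orthogonal projection that averages within the groups found for exporter $i$.

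*(a) The partition approximates $\mathbf S$ in spectral norm.* We have $\operatorname{tr}\Gamma_i\le\kappa$, and each column of $\Gamma_i$ has norm at most $\kappa/\sqrt N$. Put $k=\lfloor\sqrt{\ln n}\rfloor$. Projecting the columns onto the leading $k$ eigenvectors costs at most $\kappa^2/k$ in total squared error. The projected columns are covered by $(3k)^k\le K$ balls of radius $\kappa/(k\sqrt N)$.

The minimal $K$-means criterion is thus at most $2\kappa^2/k$, so $\|\Gamma_i(I-\mathsf C_i)\|^2\le C\kappa^2/k$. Since $\|\mathbf S_i(I-\mathsf C_i)\|_2^2\le\|\Gamma_i(I-\mathsf C_i)\|$,

$$\max_i\|\mathbf S(I-\mathsf C_i)\|_2=O_P((\ln n)^{-1/8}).\tag{A.3}$$

*(b) Importers in a group have similar factors.* Divide the exporters into $n_\varepsilon\le C\varepsilon^{-T^2}$ nonrandom cells, within each of which $P_{\mathcal E_m}$ varies by at most $\varepsilon$. Let $\mathsf R$ average over these cells, acting on the left of $\mathbf S$. It is an orthogonal projection of rank at most $Cn_\varepsilon$, and (A.2) gives $\mathbb E\|\mathsf R\boldsymbol\Delta\|^2\le Cn_\varepsilon/M$. By (A.3) and the choice of $\varepsilon$,

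$$\max_i\|\mathsf R\boldsymbol\Xi(I-\mathsf C_i)\|\le C\sqrt{n_\varepsilon}\max_i\|\mathbf S(I-\mathsf C_i)\|_2+\|\mathsf R\boldsymbol\Delta\|=O_P(\varepsilon).$$

By convexity and Lemma A.3.1, the average of $\Xi_{m'j}$ over $m'$ in the cell of $m$ is within $C\varepsilon$ of $\mathcal K_{mj}$. Apply Lemma A.3.3 to the nearest points, and average over pairs of importers in the same group. This gives, uniformly in $i$,

$$\frac1N\sum_{j,l}(\mathsf C_i)_{jl}\|P_{\mathcal I_j}-P_{\mathcal I_l}\|^4\le C\varepsilon^2+C\|\mathsf R\boldsymbol\Xi(I-\mathsf C_i)\|^2=O_P(\varepsilon^2).\tag{A.4}$$

*(c) The group averages.* By convexity and Lemma A.3.1 again,

$$\frac1N\sum_j\operatorname{dist}^2(\bar S_{ij},\mathcal K_{ij})\le\frac CN\sum_{j,l}(\mathsf C_i)_{jl}\|P_{\mathcal I_j}-P_{\mathcal I_l}\|^2+\frac2N\sum_{\text{groups }\mathsf g}\frac1{|\mathsf g|}\Big\|\sum_{j\in\mathsf g}\Delta_{ij}\Big\|^2.$$

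The first term is uniformly $O_P(\varepsilon)$ by (A.4). The partition is independent of row $i$. Conditionally on the partition, (A.2) shows that the second term has mean at most $CK/N$ and variance at most $CK/N^2$. Its maximum over $i$ is therefore $O_P(n^{-1/4})$. ∎

**Proof of Theorem 2.1.** Call a pair *good* if $\operatorname{dist}(\bar S_{ij},\mathcal K_{ij})\le\omega^4$. Since $\varepsilon/\omega^{10}\to0$, Lemma A.4 shows that, with probability tending to one, every row has at most $\omega^2N$ pairs that are not good. We work on this event.

For a good pair, let $A$ and $\Phi$ be given by Lemma A.3.2 at the nearest point of $\mathcal K_{ij}$. Then $A$ is feasible in (2.3). Hence $\operatorname{tr}\hat A_{ij}\le\operatorname{tr}A$ and $\operatorname{dist}(\hat A_{ij}-A,\mathcal L)\le2\omega^3$. Lemma A.2 gives $\|\hat A_{ij}-A\|\le C\omega^3/\nu_{ij}$. As $\nu_{ij}$ is bounded above,

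$$\|\hat Q_{ij}B_{ij}\|^2\le C\operatorname{tr}(\hat Q_{ij}A)\le\frac{C\omega^2}{\nu_{ij}^2},\qquad \|(I-\hat Q_{ij})Q_{ij}\|\le\frac{\|\hat A_{ij}Q_{ij}\|}{\omega^2}\le\frac{C\omega}{\nu_{ij}}.\tag{A.5}$$

The second bound implies $Q_{ij}\preceq2\hat Q_{ij}+C\omega^2\nu_{ij}^{-2}I$. Average over $j$, and use Assumption 2 and Lemma A.1:

$$\operatorname{tr}(P_{\mathcal E_i}\bar Q_{E,i})\le C\omega^2,\qquad \bar Q_{E,i}\succeq\frac1{2N}\sum_jQ_{ij}-C\omega^2I\succeq cQ_{\mathcal E_i}-C\omega^2I.\tag{A.6}$$

Thus $\bar Q_{E,i}$ has $\dim\mathcal E_i$ eigenvalues at most $C\omega^2<\omega$, and the rest exceed $c/2>\omega$. Every unit vector $q\in\check{\mathcal E}_i$ satisfies $q'Q_{\mathcal E_i}q\le C\omega^2$. So the dimensions agree and $\|P_{\check{\mathcal E}_i}-P_{\mathcal E_i}\|\le C\omega$ for all $i$. The importers are symmetric. Averaging (A.6) over $i$ and using the third bound of Lemma A.1 gives the same conclusions for $\mathcal G$.

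Finally, $\operatorname{tr}\hat Q_{ij}\ge1$ because $\hat A_{ij}$ is singular. By Lemma A.3.2 and (A.5), the ratio in Step 1.4 is within $C\omega/\nu_{ij}$ of $\beta_l$ for good pairs. More than half of all pairs are good and have $\nu_{ij}^{-1}\le C$, so the median is within $C\omega$ of $\beta_l$. ∎

#### A.3.2 On Asymptotic Distribution

**Proof of Lemma A.5.** Part 1 follows from Cauchy–Schwarz in each block.

For part 2, each row or column average has fourth moment $O(n^{-2})$, so their maximum is $O_P(n^{-1/4})$. This controls all terms of $\langle h,[Z]a\rangle$ except those pairing an exporter block with an importer block. Those terms are bounded by finitely many quantities $(MN)^{-1/2}\|Y\|_2|h|_2|a|_2$, where the $M\times N$ matrix $Y$ collects one entry of each $Z_{ij}$. Split $Y$ into its parts with $i\le j$ and $i>j$. Each part has independent centred entries, and so satisfies $\mathbb E\|Y\|_2^4\le\mathbb E\|Y'Y\|^2\le Cn^3$. ∎

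**Proof of Lemma A.6.** (1). The function $\psi_{ij}$ is linear in $S_{ij}$. On bounded sets, both determinants in $\delta(B)$ are at least $c\delta(B)$. Hence each derivative of $Q_B$, $(B'B)^{-1}$, $\Lambda_B$ and $1/\delta(B)$ is bounded by a constant times a power of $1/\delta(B)$. The factor $w(B)$ makes the coefficients of $\psi_{ij}$ and all their derivatives vanish as $\delta(B)\to0$. Since $\delta$ is continuous, the extensions by zero are smooth. The map (2.5) is also smooth.

(2). If $\delta(B_{ij})=0$, then $\psi_{ij}(0)$ and $H_{ij}$ vanish. Otherwise write $B=B_{ij}(a)$ and $e=s+u_{ij}$, where $s=B_{ij}\ell_{ij}-X_{ij}a_\beta$. The map $\Lambda_B$ is linear and fixes $\mathcal L$. By Assumption 1.2,

$$\mathbb E\{ee'-\Lambda_B(ee')\}=\mathbb E[ss']-\Lambda_B(\mathbb E[ss']).$$

Put

$$m_{ij}(a)=Q_{ij}\big(X_{ij}a_\beta+G^\perp a_g\gamma_{ij}+F_{E,i}^\perp a_{E,i}\lambda_{E,ij}+F_{I,j}^\perp a_{I,j}\lambda_{I,ij}\big).$$

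To first order in $a$, $Q_Bs=-m_{ij}(a)$. At $a=0$, $(B'B)^{-1}B's=\ell_{ij}$. The term $\Lambda_B(\mathbb E[ss'])$ depends only on $Q_B\mathbb E[ss']Q_B$, so it is of second order. Hence $\mathbb E\psi_{ij}(0)=0$ and

$$h_{ij}'H_{ij}a_{ij}=w(B_{ij})\,\mathbb E[m_{ij}(h)'m_{ij}(a)].$$

By Assumption 1.3,

$$a_{ij}'H_{ij}a_{ij}\ge c\,w_{ij}\big(\|a_\beta\|^2\operatorname{tr}Q_{ij}+\|Q_{ij}G^\perp a_g\|^2+\|Q_{ij}F_{E,i}^\perp a_{E,i}\|^2+\|Q_{ij}F_{I,j}^\perp a_{I,j}\|^2\big).$$

Sum over pairs and apply Lemma A.1.

(3). Put $Z=H-D$. By part 2 and Lemma A.5.2, $\langle a,[Z]a\rangle\ge c|a|_2^2$ for all $a$, with probability tending to one. Then $|a|_2\le C|[Z]a|_2\le C|[Z]a|_\infty$. Taking $a$ supported on one block shows that the diagonal blocks have uniformly bounded inverses. Lemma A.5.1 and (A.1) now give

$$\|a_{E,i}\|\le C\|([Z]a)_{E,i}\|+C\sqrt\kappa\,|a|_2.$$

The importer blocks are the same, and $\|a_0\|\le|a|_2$. The argument applies to $Z=H$ with nonrandom constants. ∎

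**Proof of Theorem 2.2.** We work on the event that all numbers of factors are correct.

*(a) Newton's method.* A change of orthonormal bases at the centre acts on $a$ and on the equations by blockwise orthogonal maps. It does not affect the spaces produced by Newton's method. By Theorem 2.1, we may therefore take all starting bases, including complements, to be uniformly within $O_P(\omega)$ of the true ones.

Consider $a\mapsto\operatorname{Av}(\psi(a))$ at the estimated centre, in the norm $|\cdot|_\infty$. By Lemmas A.5 and A.6, its value at zero is $O_P(\omega)$, and its derivative at zero has an $O_P(1)$ inverse. Its derivative is Lipschitz on the unit ball with an $O_P(1)$ constant. The Newton–Kantorovich theorem gives quadratic convergence to a root of norm $O_P(\omega)$.

This root solves (2.4). Its coordinates $\hat a$ at the *true* centre therefore satisfy $\operatorname{Av}(\psi(\hat a))=0$ and $|\hat a|_\infty=o_P(1)$. From now on we use the true centre and write $\psi_{ij}=\psi_{ij}(0)$.

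*(b) First-order expansion.* Taylor's formula gives

$$[H-D-R]\hat a=\operatorname{Av}(\psi),\qquad \|R_{ij}\|\le C\|S_{ij}\|\,|\hat a|_\infty.\tag{A.7}$$

The operator $[R]$ is $O_P(|\hat a|_\infty)$ in both norms. Also $|\operatorname{Av}(\psi)|_\infty=O_P(n^{-1/4})$ and $|\operatorname{Av}(\psi)|_2=O_P(n^{-1/2})$. By Lemma A.6.3,

$$|\hat a|_\infty=O_P(n^{-1/4}),\qquad |\hat a|_2=O_P(n^{-1/2}).\tag{A.8}$$

Define $a^*$ by

$$a_0^*=0,\qquad a^*_{E,i}=\bar H_{E,i}^{-1}\frac1N\sum_j\psi^E_{ij},\qquad a^*_{I,j}=\bar H_{I,j}^{-1}\frac1M\sum_i\psi^I_{ij}.$$

For bounded nonrandom matrices $U_j$, the sum $N^{-1}\sum_jU_ja^*_{I,j}$ is an average over all pairs of centred terms that are independent across dyads. Therefore

$$\mathbb E\Big\|\frac1N\sum_jU_ja^*_{I,j}\Big\|^2\le Cn^{-2},\tag{A.9}$$

and likewise for exporters. It follows that every block of $[H]a^*-\operatorname{Av}(\psi)$ has mean square $O(n^{-2})$. Moreover, $|[D+R]\hat a|_2=O_P(n^{-3/4})$. By (A.7),

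$$|\hat a-a^*|_2=O_P(n^{-3/4}).\tag{A.10}$$

*(c) Country factors.* Fix $i$. By Lemma A.5, (A.8) and (A.10), block $(E,i)$ of (A.7) reads

$$\{\bar H_{E,i}+O_P(n^{-1/4})\}\hat a_{E,i}=\bar H_{E,i}a^*_{E,i}-\frac1N\sum_j(H^{EI}_{ij}-D^{EI}_{ij})a^*_{I,j}+O_P(n^{-3/4}).$$

The sum involving $H^{EI}_{ij}$ is $O_P(1/n)$ by (A.9). In the sum involving $D^{EI}_{ij}$, drop $j=i$ and remove the term $\psi^I_{ij}$ from each $a^*_{I,j}$. This costs $O_P(1/n)$. What remains of the $a^*_{I,j}$ is independent of row $i$, so the remaining sum has mean square $O(n^{-2})$. Hence

$$\hat a_{E,i}=a^*_{E,i}+O_P(n^{-3/4}).\tag{A.11}$$

*(d) Global factors and slopes.* Fix a unit vector $\iota$ of the dimension of $a_0$, and let $h=[H]^{-1}(\iota,0,0)$. Then $h$ is nonrandom and $|h|_\infty\le C$. Since $[H]$ is self-adjoint, $\iota'\hat a_0=\langle h,[H]\hat a\rangle$.

Put $\phi_{ij}(a)=h_{ij}'\psi_{ij}(a)$. Expanding $\sum\phi_{ij}(\hat a)=0$ to second order gives

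$$\iota'\hat a_0=\frac1{MN}\sum_{i,j}h_{ij}'\psi_{ij}+\langle\operatorname{Av}(D_{ij}'h_{ij}),\hat a\rangle+\tfrac12\langle\hat a,[\partial^2\phi(0)]\hat a\rangle+O_P(|\hat a|_\infty|\hat a|_2^2).$$

The remainder is $O_P(n^{-5/4})$. Since $|\operatorname{Av}(D_{ij}'h_{ij})|_2=O_P(n^{-1/2})$, (A.10) lets us replace $\hat a$ by $a^*$ on the right at the same cost. Lemma A.5.2 lets us replace $\partial^2\phi_{ij}(0)$ by its mean $U_{ij}$, again at that cost. By (A.9) and Cauchy–Schwarz, the exporter–importer cross terms of $\langle a^*,[U]a^*\rangle$ are $O_P(n^{-3/2})$.

The remaining second-order terms are $\xi_E+\xi_I$, where

$$\xi_E=\frac1M\sum_i\Big(\frac1N\sum_j\eta_{ij}\Big)'a^*_{E,i},\qquad \eta_{ij}=(D_{ij}'h_{ij})^E+\tfrac12\bar U_{E,i}\bar H_{E,i}^{-1}\psi^E_{ij},$$

and $\xi_I$ is symmetric. Both row averages in $\xi_E$ are $O(n^{-1/2})$ in $L^4$. Resampling one dyad changes at most two rows, each by $O(1/n)$ in $L^4$. It therefore changes $\xi_E$ by $O(n^{-5/2})$ in $L^2$, and the Efron–Stein inequality gives $\operatorname{Var}\xi_E=O(n^{-3})$. Thus

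$$\iota'\hat a_0=\frac1{MN}\sum_{i,j}h_{ij}'\psi_{ij}+\mathbb E\xi_E+\mathbb E\xi_I+O_P(n^{-5/4}),\tag{A.12}$$

where, by independence within rows,

$$\mathbb E\xi_E=\frac1{MN^2}\sum_{i,j}\mathbb E[\eta_{ij}'\bar H_{E,i}^{-1}\psi^E_{ij}]=O(1/n).$$

In particular, $\hat a_0=O_P(1/n)$. Parts 2 and 3 now follow from (A.11), the delta method and Lyapunov's theorem. The latter is applied along subsequences on which the dimensions are constant and the bounded variances converge.

*(e) The jackknife.* The two halves replace $\psi_{ij}(a)$ by $\pi_{ij}\psi_{ij}(a)$ and $(2-\pi_{ij})\psi_{ij}(a)$, where $\pi_{ij}=\pi_{ji}\in\{0,2\}$. These functions have the same means as $\psi_{ij}(a)$, obey the same bounds, and are independent across dyads. So (a)–(d) apply to each half, with the same $H$, $h$ and $U$.

In the first half, $\psi_{ij}$ becomes $\pi_{ij}\psi_{ij}$ and $D_{ij}$ becomes $\pi_{ij}D_{ij}+(1-\pi_{ij})H_{ij}$. Since $\mathbb E\psi_{ij}=0$ and $\mathbb E\pi_{ij}^2=2$, both $\mathbb E\xi_E$ and $\mathbb E\xi_I$ are exactly doubled. The same holds in the second half. The biases in (A.12) therefore cancel in $\tilde\theta$, while the linear term has coefficient $2-\frac12\{\pi_{ij}+(2-\pi_{ij})\}=1$. Linearizing $\theta$ in $a_0$ costs $O_P(n^{-2})$. Since $h=MN\,\mathbf H^{-1}(\iota,0,0)$,

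$$\tilde\theta-\theta=\nabla_0\mathbf H^{-1}\sum_{i,j}\psi_{ij}+O_P(n^{-5/4}).$$

Boundedness of $h$ gives boundedness of $V_0$, and Lyapunov's theorem over dyads proves part 1.

*(f) Variance estimation.* Align the final estimated bases with the true ones. By (A.8), the estimated scores satisfy $\|\hat\psi_{ij}-\psi_{ij}\|\le o_P(1)\|S_{ij}\|$ uniformly. By Lemma A.5, the sample version of $[H]$ is within $o_P(1)$ of $[H]$ in the $|\cdot|_2$ operator norm. So the estimated $\hat h$ satisfies $|\hat h-h|_2=o_P(1)$, and

$$\frac1{MN}\sum_{i,j}(\hat h_{ij}'\hat\psi_{ij}-h_{ij}'\psi_{ij})^2\le C\kappa\{|\hat h-h|_2^2+o_P(1)\}=o_P(1).$$

The law of large numbers for the squared dyad totals of $h_{ij}'\psi_{ij}$ proves the claim for $V_0$. For $V_{E,i}$ and $V_{I,j}$, use the same score bound and the law of large numbers within one row or column. ∎

## Appendix B

This appendix proves the results of Sections 3 and 4.

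**Proof of Proposition 3.1.** Write $Q=Q_{\mathcal W}$. By compactness, $\nu(\mathcal W)=0$ exactly when some nonzero $L\in\mathcal L$ has $\operatorname{tr}L\le0$ and $QLQ\in\mathcal F$.

(1). The matrix $I/\sqrt T$ has trace $\sqrt T$. The matrix $-Q/\sqrt T$ is at distance at least $T^{-1/2}$ from $\mathcal F$.

(2). Let $L=\operatorname{diag}(l_t)$ satisfy $QLQ\succeq0$. If $l_t<0$, then $(QLQ)_{tt}\ge0$ gives $Q_{tt}^2|l_t|\le\sum_{s:\,l_s\ge0}Q_{ts}^2l_s$. Sum over such $t$, using $Q_{tt}^2>1/4$ and $\sum_{t\ne s}Q_{ts}^2=Q_{ss}(1-Q_{ss})\le1/4$. If $L$ has a negative entry, this gives $\operatorname{tr}L>0$. Otherwise $\operatorname{tr}L\le0$ forces $L=0$.

(3). Put $k=3k_{\max}$, and let $\mathcal Z$ be the union of the column spaces of all $L\in\mathcal L$ of rank at most $k$. We first show that $\mathcal W\cap\mathcal Z=\{0\}$ implies $\nu(\mathcal W)>0$. If $QLQ\in\mathcal F$, then $L=QLQ+P_{\mathcal W}L+QLP_{\mathcal W}$ has rank at most $k$. Its column space meets $\mathcal W$ trivially, so $\mathcal W^\perp+\ker L=\mathbb R^T$. Thus $QLQ\succeq0$ implies $L\succeq0$, and $\operatorname{tr}L\le0$ forces $L=0$.

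The cone $\mathcal Z$ is semialgebraic. The $r$-dimensional subspaces meeting it nontrivially form a set of dimension at most $\dim\mathcal Z-1+(r-1)(T-r)$. This set has measure zero if $\dim\mathcal Z\le T-r$. It remains to bound $\dim\mathcal Z$.

In the banded case, vectors in $\mathcal Z$ have at most $(2m+1)k$ nonzero entries, so $\dim\mathcal Z\le(6m+3)k_{\max}$.

In the Toeplitz case, consider a nonzero complex symmetric Toeplitz matrix whose last $k$ lags vanish. Its last nonzero lag gives a nonsingular triangular submatrix of order at least $k+1$. So the algebraic cone of such Toeplitz matrices of rank at most $k$ meets a subspace of codimension $k$ only at zero, and has dimension at most $k$. Hence $\dim\mathcal Z\le2k=6k_{\max}$.

(4). For a unit vector $q\perp\mathcal E_i$, the quantity $d_{ij}q'Q_{ij}q$ is the Gram determinant of $(B_{ij},q)$. It is a polynomial in $(F_{E,i},q)$ whose finitely many coefficients are bounded and i.i.d. over $j$. Its average over $j$ thus converges almost surely, uniformly in $(F_{E,i},q)$. The determinant is almost surely positive because $r_{ij}+1\le T$. The limit is therefore positive and continuous on a compact set. The columns are symmetric. ∎

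**Proof of Proposition 3.2.** (1). Take any $\tilde\beta$ and any factors with square invertible $\tilde B_{ij}$, divided among the layers in any way. The loadings $\tilde B_{ij}^{-1}\{B_{ij}\ell_{ij}+X_{ij}(\beta-\tilde\beta)\}$ reproduce the data with the same errors.

(2). Take a unit vector $q\in\bigcap_j\mathcal W_{ij}$ orthogonal to $\mathcal E_i$. Replace one column $f$ of $F_{E,i}$ by $f\cos s+q\sin s$. For small $s\ne0$, this changes $\mathcal E_i$ and leaves every $\mathcal W_{ij}$ unchanged, so new loadings reproduce the data.

In both cases $v_{ij}$ undergoes an invertible linear map, so a nonsingular second moment matrix remains nonsingular. ∎

**Proof of Theorem 4.1.** (1). Let $\mathcal Q$ be the set of arrays $\tilde Q_{ij}=Q_{\mathcal A_i+\mathcal B_j}$, where $\mathcal A_i$ and $\mathcal B_j$ are arbitrary subspaces. Let $\xi_{ij}$ be centred scalars with bounded variances that are independent across dyads. We claim that, for each $s,t\le T$,

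$$\mathbb E\sup_{\mathcal Q}\Big|\sum_{i,j}\xi_{ij}(\tilde Q_{ij})_{st}\Big|\le Cn^{3/2}.\tag{B.1}$$

The class is indexed by $d=(M+N)T^2$ real parameters, namely spanning matrices for the subspaces. By quantifier elimination, the statement $(\tilde Q_{ij})_{st}>\alpha$ is determined by the signs of a fixed number of polynomials of fixed degree. Warren's bound says that $m\ge d$ polynomials of degree at most $D$ in $d$ variables take at most $(8eDm/d)^d$ sign patterns (Goldberg and Jerrum, 1995). If the subgraphs of our class shatter $m\ge d$ points, then $2^m\le(Cm/d)^d$, and so $m\le Cd$.

The covering numbers at radius $\eta$ in any $L^2$ probability norm are therefore at most $(C/\eta)^{Cd}$ (van der Vaart and Wellner, 1996, Theorem 2.6.7). Split the sum into the parts $i\le j$ and $i>j$, and symmetrize each. Dudley's entropy bound, with weights proportional to $\xi_{ij}^2$, gives the upper bound $C\sqrt d\,\mathbb E(\sum\xi_{ij}^2)^{1/2}$. This proves (B.1).

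Consequently, both

$$\Delta_1=\sup_{\mathcal Q}\Big\|\frac1{MN}\sum X_{ij}'\tilde Q_{ij}u_{ij}\Big\|\quad\text{and}\quad\Delta_2=\sup_{\mathcal Q}\Big\|\frac1{MN}\sum\big(X_{ij}'\tilde Q_{ij}X_{ij}-\mathbb E[X_{ij}'\tilde Q_{ij}X_{ij}]\big)\Big\|$$

have expectation at most $Cn^{-1/2}$, uniformly over $\mathcal P$.

At $(\beta,\mathcal W)$, criterion (4.1) is at most $\Delta_1$. At $(\hat b,\hat{\mathcal U})$ it is thus at most $\Delta_1+1/n$. There, choose $\mathcal V=\mathcal W$. The resulting $\tilde Q_{ij}$ annihilate $B_{ij}$ and have rank at least $T-2k_{\max}\ge1$. Every nonrandom nonzero projection $\tilde Q$ satisfies $\mathbb E[X_{ij}'\tilde QX_{ij}]\succeq cI_p$ for $i\ne j$. Therefore

$$(c-\Delta_2)\|\hat b-\beta\|\le2\Delta_1+1/n,$$

which proves part 1.

(2). It suffices to take $p=1$, since further regressors can be made independent and irrelevant. Let all $x_{ij}$ and $u_{ij}$ be independent standard normal vectors. Under $P_0$, the slope and all loadings are zero, so $y_{ij}=u_{ij}$.

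To define $P_1$, draw $s_i$ and $t_j$ independently and uniformly from $\{1,\dots,T\}$. With $e_t$ the $t$th coordinate vector, put

$$y_{ij}=b\,Z_{ij}x_{ij}+u_{ij},\qquad Z_{ij}=(I-Te_{s_i}e_{s_i}')(I-Te_{t_j}e_{t_j}'),\qquad b=2\epsilon(MN)^{-1/4}.$$

The vector $(Z_{ij}-I)x_{ij}$ lies in $\operatorname{span}(e_{s_i},e_{t_j})$. So $P_1$ is a mixture of members of $\mathcal P$ with $\beta=b$, $F_{E,i}=e_{s_i}$ and $F_{I,j}=e_{t_j}$.

Let tildes denote an independent copy of the draws. Integrating over the Gaussian variables gives, for small $\epsilon$,

$$1+\chi^2(P_1,P_0)=\mathbb E\prod_{i,j}\det(I-2b^2Z_{ij}\tilde Z_{ij})^{-1/2}\le e^{Cb^4MN}\,\mathbb E\exp\Big(b^2\sum_{t=1}^T\alpha_t\alpha_t^*\Big).$$

Here $\alpha_t=\sum_i\{1-T\,\mathbb I(s_i=t)\}\{1-T\,\mathbb I(\tilde s_i=t)\}$, and $\alpha_t^*$ is the corresponding sum over importers. The two are independent, and each is a sum of independent, bounded, centred terms.

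Let $\zeta$ be an independent standard normal variable. Jensen's inequality and two applications of Hoeffding's lemma bound the last expectation by

$$\mathbb Ee^{Tb^2\alpha_1\alpha_1^*}\le\mathbb Ee^{Cb^4N\alpha_1^2}=\mathbb Ee^{\sqrt{2Cb^4N}\,\alpha_1\zeta}\le\mathbb Ee^{C'b^4MN\zeta^2}.$$

Since $b^4MN=16\epsilon^4$, a small $\epsilon$ gives $\chi^2\le1$, so the total variation distance is at most $1/2$. Every estimator then misses the slope by at least $b/2$ with probability at least $1/4$ under $P_0$ or under $P_1$.

(3). Write $I_T=P_1'+P_2'$ with orthogonal projections $P_1',P_2'$ of rank at most $k_{\max}$. For small $b\ne0$,

$$y_{ij}=bP_1'x_{ij}+u_{ij}=bx_{ij}-bP_2'x_{ij}+u_{ij}.$$

These are two members of $\mathcal P$ that generate the same data, with slopes $0$ and $b$. ∎
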